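\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\hatpi}{\widehat{\pi_1}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sgn}{\operatorname{sign}}

\title[Meridians, linking numbers and profinite rigidity]
{Meridians, linking numbers and the profinite rigidity of two-bridge
and 3-tangle Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheetham-West and Xu that the groups of
two-bridge links and of 3-tangle Montesinos links are profinitely rigid among
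the groups of compact orientable 3-manifolds. It works with the first homology
of finite covers, and does not need the regularity theorems of Liu and Xu.
\end{abstract}

\maketitle

\section{Introduction}

One practical way to tell two links apart is to find a finite group that is a
quotient of one link group and not of the other. Boileau and Friedl \cite{BF20}
asked whether this method always succeeds for prime knots, up to mirror image.
Write $\mathcal C(\Gamma)$ for the set of isomorphism classes of finite
quotients of a group $\Gamma$, and $\mathscr M$ for the class of groups of
compact orientable 3-manifolds. Call $\Gamma$ \emph{profinitely rigid in
$\mathscr M$} if every $\Gamma'\in\mathscr M$ with
$\mathcal C(\Gamma')=\mathcal C(\Gamma)$ is isomorphic to $\Gamma$. Knots count
as links throughout. We reprove the following two theorems of Cheetham-West and
Xu \cite{CWX26}.

\begin{theorem}\label{main1}
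The group of every two-bridge link is profinitely rigid in $\mathscr M$.
\end{theorem}

\begin{theorem}\label{main2}
The group of every Montesinos link with three rational tangles is profinitely
rigid in $\mathscr M$.
\end{theorem}

The first is Theorem~\ref{thm:twobridge} below. The second combines
Theorems~\ref{thm:hyp} and~\ref{thm:exc}.

Earlier cases include the figure-eight knot \cite{BF20,BR20} and the families
treated in \cite{Xu24b}. The proof in \cite{CWX26} starts from Xu's theorems on
peripheral regularity and Dehn filling \cite{Xu24b,Xu25}, which rest on Liu's
regularity theorem \cite{Liu23}. It continues with Burde's classification of
two-bridge links \cite{Bur75}, an analysis of the profinite cohomology of
2-orbifold groups, and results of \cite{Xu24a} on graph manifolds. Xu
\cite{Xu26} has since proved the much more general theorem that lattices in
$\mathrm{PSL}(2,\mathbb C)$ are profinitely rigid among themselves. None of
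these results is used here.

We keep the plan of \cite{CWX26}: recognize the other manifold as a link
exterior, and then compare double branched covers. Both steps are now carried
out with one tool, the map $H_1(\partial X)\to H_1(X)$ for finite covers $X$ of
the exterior.

The main simplification is in the first step. A profinite isomorphism might
send a meridian to an element of $\Zh^2$ that is not a multiple of any integral
slope. Ruling this out is the point for which Liu's theorem has been needed. We
observe that in some finite cover an integral combination of lifts of the
meridian bounds. The same combination of lifts of its image must then bound,
and the intersection form on the boundary forces the image to be a multiple of
an integral slope (Proposition~\ref{prop:meridian}).

Once the meridians are matched, linking numbers in branched covers are matched
up to units. The double branched cover leaves the link undetermined in two
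situations: when it is a lens space, and when it has Euler number zero. In both
we compute linking numbers directly and read off the missing parameters. For
two-bridge links the use of linking numbers is due to Burde, and was brought
into this problem in \cite{CWX26}; a short lemma on residues replaces Burde's
theorem. For Euler number zero, linking numbers replace the cohomological
argument of \cite{CWX26}.

The deep results that we do quote are geometrization with its consequences for
involutions, the work of Agol and Wise, and the theorems of Wilton--Zalesskii
and Wilkes on cusps, JSJ decompositions and closed Seifert fibered spaces. All
of these also underlie \cite{CWX26}.

\section{Preliminaries}

\subsection{Profinite completion}
We write $\widehat\Gamma$ for the profinite completion of $\Gamma$, and use a
bar for closure. Finitely generated groups have the same finite quotients
exactly when their completions are isomorphic \cite{DFPR}. For a compact
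manifold $X$, the abelianization of $\hatpi X$ is
$H_1(X;\Zh)=H_1(X;\Z)\otimes\Zh$. The ring $\Zh$ is torsion-free, hence flat
over $\Z$. If a unit of $\Zh$ multiplies a nonzero integer to an integer, then
that unit is $\pm1$.

We record a standard fact.

\begin{lemma}\label{lem:center}
If $B$ is the group of a compact 2-orbifold of negative Euler characteristic,
then $\widehat B$ has trivial center.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an orientable surface that is a finite regular cover of the
orbifold. A central element of $\widehat B$ acts trivially on $H_1(\Sigma)$.
The deck group acts faithfully on $H_1(\Sigma)$, since $\chi(\Sigma)<0$. So the
element lies in $\overline{\pi_1\Sigma}$ for every $\Sigma$, and is trivial.
\end{proof}

\subsection{Profinite completions of 3-manifold groups}
Our 3-manifolds are compact, connected and orientable, and boundary spheres are
capped off. Their groups are residually finite. They are also good, meaning
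that the group and its completion have the same cohomology with finite
coefficients; see \cite{AFW}.

\begin{theorem}[{\cite[Lemma 4.5 and Theorem 9.3]{WZ17}}]\label{thm:cusps}
Let $M$ be a cusped hyperbolic 3-manifold with cusp subgroups $P_1,\dots,P_n$.
The closures $\overline{P_i}\cong\Zh^2$ form a malnormal family in $\hatpi M$.
Every closed abelian subgroup that is not procyclic is conjugate into one of
them.
\end{theorem}

\begin{theorem}[{\cite{WZ19}, \cite[\S5]{Wil18}}]\label{thm:JSJ}
Let $M$ and $N$ be irreducible with incompressible toral boundary, and let
$\Phi:\hatpi M\to\hatpi N$ be an isomorphism. There is an isomorphism of their
JSJ graphs such that $\Phi$ takes the closure of each vertex or edge group to a
conjugate of the closure of the corresponding group. These closures are the
profinite completions of the groups in question.
\end{theorem}

Here Seifert pieces correspond to Seifert pieces. Indeed, the closure of the
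fiber subgroup is a nontrivial normal subgroup contained in a copy of $\Zh^2$,
and Theorem~\ref{thm:cusps} forbids this in a hyperbolic piece.

Let $E_L$ denote the exterior of a link $L\subset S^3$. All links in
Theorems~\ref{main1} and~\ref{main2} are nontrivial and nonsplit, so the next
lemma allows us to apply Theorem~\ref{thm:JSJ} to them.

\begin{lemma}\label{lem:reduce}
Let $L$ be nontrivial and nonsplit, and suppose $\hatpi N\cong\hatpi E_L$. Then
$N$ is irreducible, with nonempty incompressible toral boundary.
\end{lemma}

\begin{proof}
The first $L^2$-Betti number is a profinite invariant of finitely presented
residually finite groups \cite[\S3]{BCR16}, and it vanishes for $E_L$
\cite{LL95}. The group $\pi_1N$ is not cyclic and has infinite abelianization.
It is therefore not a free product, so $N$ is irreducible and aspherical with
incompressible boundary. Now $-\chi(N)\le b_1^{(2)}(N)=0$, so the boundary
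consists of tori. It is nonempty because goodness gives
$H^3(N;\Z/2)\cong H^3(E_L;\Z/2)=0$.
\end{proof}

\subsection{Seifert fibered spaces with boundary}
The following is known; compare \cite{Wil17,Xu24a}.

\begin{lemma}\label{lem:seifert}
Let $W$ and $W'$ be Seifert fibered with nonempty boundary, and let
$\Phi:\hatpi W\to\hatpi W'$ be an isomorphism. Suppose the base of $W$ is
orientable with negative Euler characteristic. Then so is the base of $W'$, the
base groups are isomorphic, $\Phi$ matches the closures of the fiber subgroups,
and $\pi_1W\cong\pi_1W'$.
\end{lemma}

\begin{proof}
The base of $W'$ has negative Euler characteristic, since $\pi_1W'$ is not
virtually abelian. By Lemma~\ref{lem:center}, the center of either completion
is the closure of the fiber subgroup if the base is orientable, and is trivial
otherwise. So the base of $W'$ is orientable, the fiber closures match, and the
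base groups have isomorphic completions. Fuchsian groups with isomorphic
completions are isomorphic \cite[Theorem 1.1]{BCR16}. Finally, if the base
group is $\Z/p_1*\dots*\Z/p_s*F_r$, then taking the exceptional fibers as
generators gives
\[
\pi_1W=\langle h,x_1,\dots,x_s,y_1,\dots,y_r\mid
h\text{ central},\ x_i^{p_i}=h\rangle ,
\]
and likewise for $W'$.
\end{proof}

\begin{corollary}\label{cor:seifert}
If $L$ is nontrivial and $E_L$ is Seifert fibered, then $\pi_1E_L$ is
profinitely rigid in $\mathscr M$.
\end{corollary}

\begin{proof}
Since $S^3$ contains no Klein bottle, either $\pi_1E_L=\Z^2$, or the base of
$E_L$ is orientable with negative Euler characteristic. The first case follows
from residual finiteness. The second follows from Lemma~\ref{lem:reduce},
Theorem~\ref{thm:JSJ} and Lemma~\ref{lem:seifert}.
\end{proof}

\section{Dehn filling}

In this section and the next, $L=K_1\cup\dots\cup K_n$ is any hyperbolic link,
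$N$ is a 3-manifold, and $\Phi:\hatpi E_L\to\hatpi N$ is an isomorphism. Let
$m_i\in P_i$ be the meridian and the cusp subgroup of $K_i$. By
Lemma~\ref{lem:reduce} and Theorem~\ref{thm:JSJ}, $N$ is cusped hyperbolic. By
Theorem~\ref{thm:cusps}, its cusp subgroups can be numbered $P_1',\dots,P_n'$
so that $\Phi(\overline{P_i})=g_i\overline{P_i'}g_i^{-1}$ for some
$g_i\in\hatpi N$. This gives isomorphisms
\[
\Phi_i:\overline{P_i}\to\overline{P_i'},\qquad \Phi_i(x)=g_i^{-1}\Phi(x)g_i .
\]

\subsection{Corresponding covers}\label{ss:covers}
An open normal subgroup $U$ of $\hatpi E_L$ and its image $\Phi(U)$ define
regular covers $X\to E_L$ and $X'\to N$. We use $\Phi$ to identify their deck
groups with a single group $Q$. Abelianizing $\Phi|_U$ gives a $Q$-equivariant
isomorphism $\Phi_*:H_1(X;\Zh)\to H_1(X';\Zh)$.

Let $T_i\subset\partial X$ be the torus with group $P_i\cap U$. Let
$T_i'\subset\partial X'$ be the translate, by the image of $g_i$ in $Q$, of the
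torus with group $P_i'\cap\Phi(U)$. These two tori have the same stabilizer in
$Q$, so $gT_i\mapsto gT_i'$ is an equivariant bijection between the boundary
components. The maps $\Phi_i$ restrict to isomorphisms
$H_1(T_i;\Zh)\to H_1(T_i';\Zh)$. Extending these equivariantly, we obtain a
commutative square of $Q$-modules
\begin{equation}\label{square}
\begin{array}{ccc}
H_1(\partial X;\Zh)&\longrightarrow&H_1(X;\Zh)\\[2pt]
{\scriptstyle\cong}\big\downarrow\ &&\ \big\downarrow{\scriptstyle\Phi_*}\\[2pt]
H_1(\partial X';\Zh)&\longrightarrow&H_1(X';\Zh).
\end{array}
\end{equation}

\subsection{Aligning meridians}
The first lemma concerns $L$ alone. It is a routine consequence of virtual
specialness.

\begin{lemma}\label{lem:surface}
For each $i$ there are a finite regular cover $X\to E_L$ and a nonzero class in
$H_1(\partial X;\Z)$ that vanishes in $H_1(X;\Z)$ and is an integral
combination of closed curves covering $m_i$.
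\end{lemma}

\begin{proof}
By Thurston's Dehn filling theorem (see \cite{DM94}), for large $r$ the group
$\Lambda=\pi_1E_L/\langle\!\langle m_1^r,\dots,m_n^r\rangle\!\rangle$ is a
cocompact Kleinian group. The images $C_j\cong\Z\times\Z/r$ of the $P_j$ are
the stabilizers of pairwise inequivalent geodesics, so they form an almost
malnormal family of quasiconvex subgroups. By \cite{Ago13}, $\Lambda$ is
virtually compact special.

For each $j\ne i$, kill a sufficiently deep finite-index subgroup of $C_j$. The
quotient $\Lambda_0$ is virtually special by the Malnormal Special Quotient
Theorem \cite[Theorem 12.2]{Wis21}, and $C_i$ embeds in it by
\cite[Theorem 1.1]{Osi07}. In a virtually special group, every element of
infinite order has a power that is nonzero in the rational homology of some
finite-index normal subgroup, because such groups are virtually RFRS
\cite{Ago08}.

Apply this to an element of $C_i$ and pull back to $E_L$. We get a regular
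cover $X$ and a class $\xi\in H^1(X;\Z)$ that is nonzero on $\partial X$. The
element $m_i$ and the groups $P_j$, $j\ne i$, have finite image in $\Lambda_0$.
So $\xi$ vanishes on every curve covering $m_i$, and on every torus over $K_j$
for $j\neq i$. The boundary of a surface dual to $\xi$ is the required class.
\end{proof}

\begin{proposition}\label{prop:meridian}
For each $i$ there are a primitive element $m_i'\in P_i'$ and a unit
$\alpha_i\in\Zh^\times$ such that $\Phi_i(m_i)=(m_i')^{\alpha_i}$.
\end{proposition}

\begin{proof}
Take $X$ from Lemma~\ref{lem:surface}, and let $\widetilde m\subset T_i$ be a
simple closed curve covering $m_i$. The class in the lemma has the form
$\sum_g a_g\,g\widetilde m$. Here $g$ runs over coset representatives for the
stabilizer of $T_i$, and the integers $a_g$ are not all zero. Put
\[
Z=\Bigl\{\,y\in H_1(T_i';\Z)\ :\ \sum_g a_g\,gy=0
\text{ in }H_1(X';\Z)\Bigr\}.
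\]
By \eqref{square} and flatness, $\Phi_i(\widetilde m)$ lies in $Z\otimes\Zh$.

Two classes in $H_1(\partial X')$ that vanish in $H_1(X')$ have intersection
number zero. The tori $gT_i'$ are disjoint and $Q$ preserves orientation. Hence
for $y,z\in Z$,
\[
0=\Bigl(\sum_g a_g\,gy\Bigr)\cdot\Bigl(\sum_g a_g\,gz\Bigr)
=\Bigl(\sum_g a_g^2\Bigr)\,(y\cdot z).
\]
So $Z$ has rank at most one, and lies in $\langle m_i'\rangle$ for some
primitive $m_i'\in P_i'$. Thus a positive power of $\Phi_i(m_i)$ lies in
$\overline{\langle m_i'\rangle}$. The quotient
$\overline{P_i'}/\overline{\langle m_i'\rangle}\cong\Zh$ is torsion-free, so
$\Phi_i(m_i)=(m_i')^{\alpha_i}$ for some $\alpha_i\in\Zh$. This is a unit
because $m_i$ belongs to a basis of $\overline{P_i}\cong\Zh^2$.
\end{proof}

\section{Link complements}

\subsection{Recognizing a link exterior}
We can now recover \cite[Theorem 4.1]{Xu24b}, deducing it as Xu does.

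\begin{theorem}\label{thm:link}
The manifold $N$ is the exterior of a hyperbolic link
$L'=K_1'\cup\dots\cup K_n'$ in $S^3$ with meridians $m_1',\dots,m_n'$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:meridian}, $\Phi$ takes the closed normal subgroup
generated by the $m_i$ to the one generated by the $m_i'$. The former is all of
$\hatpi E_L$. So filling $N$ along the $m_i'$ gives a closed manifold whose
group has trivial completion. This manifold is $S^3$, by residual finiteness
and the Poincar\'e conjecture.
\end{proof}

\subsection{Branched coverings}\label{ss:branched}
Let $O=\pi_1E_L/\langle\!\langle m_1^2,\dots,m_n^2\rangle\!\rangle$ be the
$\pi$-orbifold group of $L$. Let $G$ be the kernel of the map $O\to\Z/2$ that
is nonzero on every meridian. This is the group of the double branched cover
$M_2(L)$. Primes denote the same objects for $L'$. Since the $\alpha_i$ are
units, $\Phi$ induces an isomorphism
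\[
\phi:\widehat O\to\widehat{O'}\qquad\text{with}\qquad
\phi(\widehat G)=\widehat{G'}.
\]

Let $H\le G$ be a finite-index normal subgroup of $O$, and let $H'\le G'$
correspond to it under $\phi$. They define covers $Y\to M_2(L)$ and
$Y'\to M_2(L')$, both acted on by $Q=O/H$. Let $\widetilde L\subset Y$ and
$\widetilde L'\subset Y'$ be the preimages of the links. Orient the links so
that the $m_i$ and $m_i'$ are positive meridians, and lift all orientations.

The exteriors $X$ and $X'$ of $\widetilde L$ and $\widetilde L'$ are
corresponding covers in the sense of \S\ref{ss:covers}. So there is a
$Q$-equivariant bijection $J\mapsto J'$ between the components, which we extend
linearly. As the $\alpha_i$ are odd, the element of $Q$ that acts as the
half-turn about $J$ also acts as the half-turn about $J'$.

\begin{proposition}\label{prop:linking}
There are units $\beta_1,\dots,\beta_n\in\Zh^\times$ with the following
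property. Let $y$ and $z$ be integral combinations of components of
$\widetilde L$ lying over $K_i$ and $K_j$ respectively, with no component in
common. If $y,z,y',z'$ are null-homologous, then
\[
\lk(y',z')=\alpha_i\beta_j^{-1}\lk(y,z).
\]
\end{proposition}

\begin{proof}
Let $\mu_J$ be the meridian of a component $J$ over $K_i$. The left-hand map in
\eqref{square} takes $\mu_J$ to $\alpha_i\mu_{J'}$. Being an isomorphism on
each torus, it takes a longitude of $J$ to a unit $\beta_i$ times a longitude
of $J'$, modulo $\mu_{J'}$. By equivariance, $\beta_i$ depends only on $i$.

Push $z$ into $X$ along longitudes. It becomes homologous in $X$ to a sum
$\sum b_J\mu_J$, and if $y=\sum y_JJ$ then $\lk(y,z)=\sum y_Jb_J$. Apply
$\Phi_*$ to this homology, and intersect with a 2-chain bounded by $y'$.
Meridians of components of $z'$ contribute nothing, so we obtain
$\beta_j\lk(y',z')=\alpha_i\sum y_Jb_J$.
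\end{proof}

\section{Two-bridge links}

\subsection{Double branched cover}
For coprime integers $p\ge2$ and $q$, write $\mathbf b(p,q)$ for the
two-bridge link whose double branched cover is the lens space $\mathrm L(p,q)$.
If $q'\equiv\pm q^{\pm1}\pmod p$, then $\mathbf b(p,q')$ and $\mathbf b(p,q)$
agree up to isotopy and mirror image \cite[Chapter 12]{BZ}.

\begin{theorem}[\cite{HR85}]\label{thm:HR}
A link in $S^3$ whose double branched cover is a lens space is a two-bridge
link.
\end{theorem}

The $\pi$-orbifold of $\mathbf b(p,q)$ is the quotient of
$S^3\subset\mathbb C^2$ by the dihedral group generated by
\[
\rho(z,w)=(e^{2\pi i/p}z,\ e^{2\pi iq/p}w),\qquad \tau(z,w)=(\bar z,\bar w);
\]
see for instance \cite{Wal05}. The link lifts to $p$ great circles $J_j$,
$j\in\Z/p$. The circle $J_j$ is the axis of $\rho^j\tau$, and its plane is
spanned by $(e^{\pi ij/p},0)$ and $(0,e^{\pi iqj/p})$.

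The linking number of two great circles is the sign of the determinant formed
from bases of their planes. With the bases above, and up to one overall sign,
$\lk(J_j,J_k)$ is therefore the sign of
$\sin\frac{\pi(k-j)}p\,\sin\frac{\pi q(k-j)}p$.

As in Viro's study of skew lines \cite{Vir85}, we multiply over a triple to
remove the dependence on orientations. For distinct $j,k,l\in\Z/p$, let
$o(j,k,l)=\pm1$ be their cyclic orientation. It equals the sign of
$\sin\frac{\pi(k-j)}p\sin\frac{\pi(l-k)}p\sin\frac{\pi(l-j)}p$. Hence
\begin{equation}\label{triple}
\lk(J_j,J_k)\lk(J_k,J_l)\lk(J_l,J_j)=\pm\,o(j,k,l)\,o(qj,qk,ql),
\end{equation}
with a sign independent of $j,k,l$.

\subsection{A lemma on residues}
The next argument is in the style of the elementary proofs of White's theorem
on lattice tetrahedra \cite{Whi64,Sca85}.

\begin{lemma}\label{lem:residues}
Let $a,b,c$ be units modulo $p\ge3$. Suppose that
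\[
\prod_{x=a,b,c}o\bigl(0,\,x(j-1),\,xj\bigr)
\]
is the same for all $2\le j\le p-1$. Then, after permuting $a,b,c$, we have
$a\equiv\pm b$ and $c\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
Changing signs and permuting, we may assume $p/2>a\ge b\ge c>0$. Say that $x$
\emph{jumps} at $j$ if $\lfloor xj/p\rfloor>\lfloor x(j-1)/p\rfloor$. For
$2\le j\le p-1$, this happens exactly when $o(0,x(j-1),xj)=-1$.

The jumps of $x$ occur at $\lceil p/x\rceil,\lceil 2p/x\rceil,\dots$. So $x-1$
of them are less than $p$, and if the first is at $g$, then successive jumps
are $g-1$ or $g$ apart. Since $x<p/2$, it does not jump at $2$, at $p-1$, or at
two consecutive integers. Taking $j=2$ shows that the product is $+1$. Thus at
each $j<p$, either none or exactly two of $a,b,c$ jump.

Suppose $a>b$, and let $j<p$ be the first place where just one of $a,b$ jumps.
That one is $a$, and so $c$ also jumps at $j$. Since $b\ge c$, the number $b$
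has jumped before $j$. Hence $a$ and $b$ have the same first jump $g$. Let
$j_0$ be their last common jump before $j$. Then $j\ge j_0+g-1$, while the next
jump of $b$ lies in $(j,j_0+g]$. So $b$ jumps at $j+1$, and $j+1<p$. But
neither $a$ nor $c$ jumps at $j+1$, a contradiction.

Therefore $a=b$. Then $c$ has no jumps below $p$, so $c=1$.
\end{proof}

\subsection{Proof of profinite rigidity}

\begin{theorem}\label{thm:twobridge}
For $L=\mathbf b(p,q)$, the group $\pi_1E_L$ is profinitely rigid in
$\mathscr M$.
\end{theorem}

\begin{proof}
The link $L$ is a torus link or is hyperbolic \cite{Men84}. By
Corollary~\ref{cor:seifert} we may assume it is hyperbolic, so $p\ge5$. Let
$\hatpi N\cong\hatpi E_L$, and write $N=E_{L'}$ as in Theorem~\ref{thm:link}.
Then $\widehat{G'}\cong\Z/p$, so $M_2(L')$ is a lens space. By
Theorem~\ref{thm:HR}, $L'=\mathbf b(p,q')$ for some $q'$.

Take $H=1$ in \S\ref{ss:branched}, so that $Y$ and $Y'$ are 3-spheres. Any two
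components of $\widetilde L$, or of $\widetilde L'$, have linking number
$\pm1$. So the units $u_{ij}=\alpha_i\beta_j^{-1}$ of
Proposition~\ref{prop:linking} are all $\pm1$. If $L$ has two components, the
symmetry of linking numbers gives $u_{12}=u_{21}$, whence
$u_{11}u_{22}=u_{12}u_{21}=1$. In every case, then,
$u_{ij}u_{jk}u_{ki}=u_{ii}u_{jj}u_{kk}=u_{11}$. So the bijection of components
multiplies all the triple products \eqref{triple} by the same sign.

Write $\phi(\rho)=(\rho')^b$ and $\phi(\tau)=(\rho')^s\tau'$, where $b$ is a
unit modulo $p$. The bijection respects half-turns, so it takes $J_j$ to the
circle of $\widetilde L'$ with index $bj+s$. By \eqref{triple},
\[
o(j,k,l)\,o(qj,qk,ql)=\pm\,o(bj,bk,bl)\,o(bq'j,bq'k,bq'l),
\]
with a constant sign. On the triples $(0,j-1,j)$ the first factor is $1$, so
Lemma~\ref{lem:residues} applies to $q$, $b$ and $bq'$. One of these is $\pm1$
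modulo $p$, and the other two agree up to sign. If that one is $q$ or $b$, then
$q'\equiv\pm q$. If it is $bq'$, then $qq'\equiv\pm1$. Hence $L'$ is $L$ or its
mirror image, and $N\cong E_L$.
\end{proof}

\section{Montesinos links}

\subsection{Double branched cover}
Let $L=\mathbf M(q_1/p_1,q_2/p_2,q_3/p_3)$ be the Montesinos link with these
three slopes, written in lowest terms with $p_i\ge2$. Put $e(L)=\sum q_i/p_i$.
The manifold $M_2(L)$ is Seifert fibered over $S^2(p_1,p_2,p_3)$ with
invariants $q_i/p_i$ \cite{Mon73}.

Permuting the slopes, or changing them by integers with sum zero, does not
change $L$. Negating them gives the mirror image. So, by the classification of
Seifert fibered spaces, $M_2(L)$ determines $L$ up to mirror image among these
links. We quote two more results.

\begin{theorem}[{\cite{Dun88}, \cite[Proposition 3.3]{Mot17}}]\label{thm:inv}
Let $L'$ be a hyperbolic link such that $M_2(L')$ is Seifert fibered over $S^2$
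with three exceptional fibers. Then $L'$ is a Montesinos link with three
rational tangles.
\end{theorem}

\begin{theorem}[{\cite{Wil17}, with \cite[Theorem 8.4]{WZ17}}]\label{thm:wilkes}
Let $M$ and $M'$ be closed 3-manifolds with $\hatpi M\cong\hatpi M'$, and
suppose $M$ is Seifert fibered. Then either $\pi_1M\cong\pi_1M'$, or $M$ and
$M'$ are the mapping tori of $f$ and $f^k$, where $f$ is a periodic
homeomorphism of a closed hyperbolic surface and $k$ is coprime to its order.
\end{theorem}

In the second case, $M$ and $M'$ are Seifert fibered over the same hyperbolic
orbifold, with Euler number zero.

\subsection{Euler number zero}\label{ss:model}
Suppose $e(L)=0$ and the base is Euclidean or hyperbolic, with universal cover
$\mathbb X$. We recall the standard geometric description of the $\pi$-orbifold
of $L$; see \cite{Mon73,Sco83,Dun88}.

Let $\Delta$ be the reflection group of a triangle in $\mathbb X$ with angles
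$\pi/p_i$. Its mirror lines are called \emph{walls}. They meet at
\emph{vertices}, which have \emph{type} $1$, $2$ or $3$ according to the corner
of the triangle. The group $O$ acts on $\mathbb X\times\R$ by
orientation-preserving isometries of the product. It maps onto $\Delta$, and
the kernel is generated by the unit vertical translation $h$. The subgroup $G$
consists of the elements that preserve the direction of $\R$. The link lifts to
horizontal lines over the walls, which are the axes of the half-turns in $O$.

The vertical line over a vertex of type $i$ meets these axes at intervals of
$1/(2p_i)$. The product of the half-turns about two consecutive axes generates
the stabilizer of this line in $G$. It is a screw motion that rises by $1/p_i$
and turns through the angle
\begin{equation}\label{angle}
2\pi u_i/p_i,\qquad\text{where } u_iq_i\equiv\pm1\pmod{p_i}.
\end{equation}
Vertical displacement defines a surjection $\hgt:G\to\frac1\nu\Z$, where
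$\nu=\operatorname{lcm}(p_1,p_2,p_3)$. Its kernel $S$ acts freely and
cocompactly on $\mathbb X$, and we regard it as a subgroup of $\Delta$.

\begin{proposition}\label{prop:zero}
Let $L$ and $L'$ be as in Theorem~\ref{thm:link}. Suppose both are 3-tangle
Montesinos links with the same hyperbolic base orbifold, and that
$e(L)=e(L')=0$. Then $L'$ is isotopic to $L$ or to its mirror image.
\end{proposition}

\begin{proof}
\emph{Step 1: the covers.}
Since $H_1(G;\Q)=\Q$, the completion of $\hgt$ is the maximal torsion-free
abelian quotient of $\widehat G$. Hence $\phi(\overline S)=\overline{S'}$, and
$\hgt'\circ\phi=\lambda\hgt$ for some $\lambda\in\Zh^\times$. By
Lemma~\ref{lem:center}, the center of $\widehat G$ is
$\overline{\langle h\rangle}$. So $\phi(h)=(h')^\lambda$.

Every sufficiently deep finite-index normal subgroup $S_0$ of $S$ has the
following property.
\begin{itemize}
\item[$(*)$] If two distinct oriented walls in $\Sigma=\mathbb X/S_0$ meet,
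then all their intersection points have the same sign and the same type.
\end{itemize}
To see this, let $w$ and $w^*$ be crossing walls in $\mathbb X$, with cyclic
stabilizers $A$ and $A^*$ in $S$. The elements $s\in S$ for which $sw^*$
crosses $w$ form finitely many double cosets $AsA^*$. These are separable in
the surface group $S$ \cite{Nib92}, so a deep $S_0$ misses all of them except
$AA^*$. Every crossing of $w$ with an $S_0$-translate of $w^*$ is then an
$A$-translate of the original crossing. There are finitely many $S$-orbits of
pairs $(w,w^*)$, so $(*)$ follows.

Choose $S_0$ normal in $O$, and deep enough that both it and the corresponding
subgroup $S_0'\le S'$ satisfy $(*)$. For $k\ge2$, apply \S\ref{ss:branched} to
$H=S_0\times\langle h^k\rangle$. Then $H'=S_0'\times\langle(h')^k\rangle$, and
\[
Y=\Sigma\times\R/k\Z,\qquad Y'=\Sigma'\times\R/k\Z .
\]
Each component of $\widetilde L$ or $\widetilde L'$ has the form
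$w\times\{t\}$, where $w$ is a simple closed wall. Say that two components
\emph{cross} if their walls are distinct and meet. By $(*)$, this is equivalent
to $w\cdot w^*\ne0$, and a crossing pair has a well-defined type.

\smallskip
\emph{Step 2: crossing is preserved, and $\lambda=\pm1$.}
For $J=w\times\{t\}$ and $0<a<k$, put $z_a(J)=h^aJ-J$. This cycle bounds the
vertical annulus $w\times I$, where $I=[t,t+a]\subset\R/k\Z$. If
$J^*=w^*\times\{t^*\}$ is not in the $\langle h\rangle$-orbit of $J$, then
\begin{equation}\label{annulus}
\lk\bigl(z_a(J),z_a(J^*)\bigr)
=\pm(w\cdot w^*)\bigl(\mathbf 1_I(t^*+a)-\mathbf 1_I(t^*)\bigr),
\end{equation}
where the sign depends only on the orientation of $Y$.

Count the $j\in\Z/k$ for which $\lk(z_a(J),z_a(h^jJ^*))\ne0$. If $J$ and $J^*$
do not cross, there are none. If they cross, then $t^*-t\notin\Z$, and $I$
contains $a$ consecutive points of $t^*+\Z$. In that case the count is
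$2\min(a,k-a)$.

The same holds in $Y'$. The cycle corresponding to $z_1(J)$ is $z_a(J')$, where
$a\equiv\lambda\pmod k$. By Proposition~\ref{prop:linking} the two counts
agree. So $J$ and $J^*$ cross if and only if their images do, and
$\lambda\equiv\pm1\pmod k$. As $k$ is arbitrary, $\lambda=\pm1$. Reversing the
$\R$-coordinate for $L'$ if necessary, we assume $\lambda=1$. We now fix $k$.

\smallskip
\emph{Step 3: the vertices are matched.}
Let $F\subset Y$ be the vertical circle over a vertex of type $i$. Call the set
of the $2p_ik$ components meeting $F$ a \emph{pencil} of type $i$. Let $J_0$
and $J_1$ be consecutive along $F$, and let $c\in Q$ be the product of their
half-turns, in the order that makes it rise by $1/p_i$. The pencil is
$\langle c\rangle J_0\cup\langle c\rangle J_1$.

Since $J_0$ and $J_1$ cross, so do $J_0'$ and $J_1'$. These two components
therefore meet a common vertical circle $F'\subset Y'$ over a vertex. Both
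half-turns preserve $F'$, and hence so does $c$. Thus our pencil is carried
into the pencil of $F'$.

By symmetry, the pencil of $F'$ is carried back into some pencil in $Y$. That
pencil contains $J_0$ and $J_1$, so it has type $i$ and has $2p_ik$ members.
Hence pencils correspond bijectively to pencils. The $Q$-orbits of pencils are
exactly the three types. So we may renumber the tangles of $L'$ so that types
are preserved, and then $p_i'=p_i$.

\smallskip
\emph{Step 4: the angles are matched.}
Keep the notation of Step 3 and write $p=p_i$. In $Y'$, the element $c$
preserves $F'$ and rises by $1/p$, because $\lambda=1$. It is therefore the
screw motion of \eqref{angle} for $L'$. So $c$ turns through $2\pi u_i/p$ about
$F$, and through $2\pi u_i'/p$ about $F'$.

Let $w$ be the wall of $J_0$, and let $0<j<p$. The component $c^jJ_0$ lies at
height $j/p$ above $J_0$. By \eqref{annulus},
\[
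\lk\bigl(z_1(J_0),z_1(c^jJ_0)\bigr)=\pm\,w\cdot c^jw ,
\]
with a sign independent of $j$. By $(*)$, the intersection number
$w\cdot c^jw$ has the sign of $\sin(2\pi u_ij/p)$. The same holds in $Y'$. All
these cycles lie over one component of $L$, so Proposition~\ref{prop:linking}
multiplies their linking numbers by a single unit. Consequently
\[
\sgn\sin(2\pi u_i'j/p)=\pm\sgn\sin(2\pi u_ij/p)\qquad(0<j<p),
\]
with a constant sign.

For $0<u<p/2$, the sequence $\sin(2\pi uj/p)$, $0<j<p$, changes sign exactly
$2u-1$ times, ignoring zeros. Hence $u_i'\equiv\pm u_i\pmod p$; for $p=2$ this
is automatic. By \eqref{angle}, $q_i'\equiv\pm q_i\pmod{p_i}$ for each $i$.

Two of these three signs agree. Mirroring $L'$ if necessary, we have
$q_i'/p_i\equiv q_i/p_i\pmod 1$ for two indices. The same then holds for the
third, since $e(L)=e(L')=0$. So the links are isotopic.
\end{proof}

\subsection{The hyperbolic case}

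\begin{theorem}\label{thm:hyp}
If $L$ is a hyperbolic 3-tangle Montesinos link, then $\pi_1E_L$ is profinitely
rigid in $\mathscr M$.
\end{theorem}

\begin{proof}
Let $\hatpi N\cong\hatpi E_L$, and write $N=E_{L'}$ as in
Theorem~\ref{thm:link}. Since $\widehat G\cong\widehat{G'}$,
Theorem~\ref{thm:wilkes} applies to $M_2(L)$ and $M_2(L')$.

In its first case these manifolds are homeomorphic, because a closed
irreducible 3-manifold other than a lens space is determined by its group
\cite[\S2.1]{AFW}. By Theorem~\ref{thm:inv}, $L'$ is then a 3-tangle Montesinos
link, so it is $L$ or its mirror image. In the second case,
Theorem~\ref{thm:inv} shows that the hypotheses of
Proposition~\ref{prop:zero} hold. Either way, $N\cong E_L$.
\end{proof}

\subsection{The exceptional cases}
By \cite[Corollary 5]{Oer84}, a non-hyperbolic 3-tangle Montesinos link either
has Seifert fibered exterior or is, up to mirror image, one of
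\[
\mathbf M(\tfrac23,-\tfrac13,-\tfrac13),\qquad
\mathbf M(\tfrac12,-\tfrac14,-\tfrac14),\qquad
\mathbf M(\tfrac12,-\tfrac13,-\tfrac16).
\]
As in \cite{CWX26}, the invariant we use for these three is the intersection
number of the two fibers on the JSJ torus. Working with groups avoids any
classification of gluing maps.

\begin{theorem}\label{thm:exc}
If $L$ is a non-hyperbolic 3-tangle Montesinos link, then $\pi_1E_L$ is
profinitely rigid in $\mathscr M$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:seifert}, we may assume $L$ is one of the three links
above. These have $e(L)=0$ and Euclidean base, so \S\ref{ss:model} applies, and
$S$ is a lattice in $\R^2$.

The infinite dihedral group $O/S$ acts on $(\R^2/S)\times\R$. Its two
generating involutions act on $\R^2/S$ by orientation-reversing maps
$\rho_1,\rho_2$, whose product is a rotation of order $3$, $4$ or $6$. The
level torus halfway between their fixed levels cuts $S^3$ into the two pieces
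\[
(\R^2/S)\times[-1,1]\,\big/\,(x,t)\sim(\rho_ix,-t),\qquad i=1,2.
\]
Circles parallel to the axis of $\rho_i$ fiber the $i$th piece over a disc with
two marked points. Over each marked point lies either a component of $L$ or an
exceptional fiber of order two. They are not both exceptional fibers, since
$S^3$ contains no Klein bottle.

So $E_L$ has two JSJ pieces $W_1$ and $W_2$, meeting in a torus with group
$C=S$. Each piece fibers over either an annulus with one cone point of order
two, or a pair of pants. The fibers $h_1,h_2\in C$ are primitive vectors along
distinct mirror lines of a square or hexagonal lattice. Therefore
\[
d=[C:\langle h_1,h_2\rangle]\le3 .
\]
The group $C$ injects into $H_1(W_1)$ and into $H_1(W_2)$. By Mayer--Vietoris,
it injects into $H_1(E_L)$.

Now let $\Phi:\hatpi E_L\to\hatpi N$ be an isomorphism. By
Lemma~\ref{lem:reduce} and Theorem~\ref{thm:JSJ}, $N$ has two Seifert pieces
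$W_1'$ and $W_2'$, meeting in a torus with group $C'$. Let $h_1',h_2'\in C'$ be
their fibers. By Lemma~\ref{lem:seifert}, $W_i'$ has orientable base with the
same group as the base of $W_i$.

On $H_1(\,\cdot\,;\Zh)$, the map $\Phi$ takes the image of $\widehat C$ to that
of $\widehat{C'}$, and takes $\Zh h_i$ to $\Zh h_i'$. Hence $C'$ injects into
$H_1(N)$, and $[C':\langle h_1',h_2'\rangle]=d$. The injectivity forces each
$W_i'$ to have a second boundary component. So $W_i'$ has the same base
orbifold as $W_i$.

It follows that $\pi_1E_L$ and $\pi_1N$ are built from $C$ and $C'$ by the same
recipe. For each $i$, adjoin a square root of the $i$th fiber if the base is
the annulus, or an element commuting with that fiber if the base is the pair of
pants. Inverting a fiber does not change the result.

Choose a basis of $C$ in which $h_1=(1,0)$ and $h_2=(a,d)$. Here $a$ is prime
to $d$, and can be changed by any multiple of $d$. Since $d\le3$, we can
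arrange $a=1$, if necessary by inverting $h_2$ and the second basis vector. The
same normal form holds in $C'$. Hence $\pi_1N\cong\pi_1E_L$.
\end{proof}

\end{document}
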